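\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\M}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}

\title[Distributional potentials and a logarithmic threshold]{Strong unique continuation for fractional parabolic equations: distributional potentials and a sharp logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong unique continuation property backward in time for
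\[
(\p_t-\Delta)^su=Vu,\qquad s\in(0,\infty)\setminus\mathbb N,
\]
when $V$ is a distribution whose form bound on cylinders of radius $r$ is at most $\ve|\log r|^{-s}$. This includes the parabolic H\"older classes $\mathcal C^{-\theta}$ for all $\theta<s$, as well as singular measures. The result follows from a theorem on weak differential inequalities. We also show that:
\begin{itemize}
\item[(i)] for such inequalities the modulus $|\log r|^{-s}$ is optimal when $n\ge2$;
\item[(ii)] for $0<s<1$ and every $n$, the property fails for a complex potential whose form bound tends to zero with $r$.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Fractional powers are more rigid than differential operators. It goes back to M. Riesz \cite{R} that a function which vanishes in an open set together with its fractional Laplacian must vanish everywhere. If the open set is replaced by a single point of infinite order vanishing, some relation between the function and its image is needed. In this paper we ask how weak this relation can be for the powers of the heat operator $H=\p_t-\Delta$ in $\R^{n+1}$. The model is
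\begin{equation}\label{e0}
H^su=Vu,
\end{equation}
where $H^s$ is the Fourier multiplier $(i\tau+|\xi|^2)^s$. All functions are complex valued.

\begin{dfn}\label{D:van}
A function $u\in L^2_{loc}(\R^{n+1})$ \emph{vanishes to infinite order backward in time} at the origin if $\int_{B_r\times(-r^2,0)}|u|^2=O(r^N)$ as $r\to0^+$, for every $N$.
\end{dfn}

Banerjee and Garofalo \cite[Theorem 1.2]{BG} proved that, for $0<s<1$, a global solution $u\in\operatorname{Dom}(H^s)$ of \eqref{e0} which vanishes to infinite order (in the supremum norm) is zero for $t\le0$. They assumed that $V$ is bounded in $C^1$ if $s\ge1/2$, and that $V$ is bounded in $C^2$, with $x\cdot\nabla_xV$ bounded, if $s<1/2$. We show that $V$ need not even be a function.

We need some notation. Let $\Hs^\gamma$, $\gamma\in\R$, be the space with norm $\|(1+\tau^2+|\xi|^4)^{\gamma/4}\hat u\|_{L^2}$, so that $\operatorname{Dom}(H^s)=\Hs^{2s}$. We write $z=(x,t)$, $|z|=|x|+|t|^{1/2}$ and $\delta_rz=(rx,r^2t)$. For a cylinder $Q=Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ we put $2Q=Q_{2r}(z_0)$, $u_Q(z)=u(z_0+\delta_rz)$ and
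\[
\|u\|_{\gamma,Q}=\sup\{|\langle u_Q,\vf\rangle|\ :\ \vf\in C_0^\infty(Q_1(0)),\ \|\vf\|_{\Hs^{-\gamma}}\le1\}.
\]
This is the Sobolev norm of $u$ in $Q$ after rescaling to unit size. We say that $u\in\Hs^\gamma_{ul}$ if $\sup_z\|u\|_{\gamma,Q_1(z)}<\infty$. Throughout, $\Om=B_R\times(-R^2,0)$, where $R\in(0,1)$ may be arbitrarily small. Our main result is the following.

\begin{thrm}[Space-time strong unique continuation]\label{main}
Let $s\in(0,\infty)\setminus\mathbb N$ and $0\le\gamma\le2s$. There is $\ve=\ve(n,s,\gamma)>0$ with the following property. Suppose that $u\in\Hs^\gamma_{ul}$ satisfies
\begin{equation}\label{weak}
r^{2s}\|H^su\|_{\gamma-2s,Q}\le\frac{\ve}{|\log r|^{s}}\,\|u\|_{\gamma,2Q}
\end{equation}
for every cylinder $Q$ of radius $r$ with $2Q\subset\Om$. If $u$ vanishes to infinite order backward in time at the origin, then $u=0$ a.e. in $\Rn\times(-\infty,0)$.
\end{thrm}

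For a distribution $V$ in $\Om$, the \emph{form bound} $\omega_V(r)$ is the least constant such that
\[
|\langle V,\vf\psi\rangle|\le\omega_V(r)\,\|H^{s/2}\vf\|_{L^2}\|H^{s/2}\psi\|_{L^2}
\]
whenever $\vf,\psi\in C_0^\infty(Q)$ and $Q\subset\Om$ has radius at most $r$. If it is finite for small $r$, then $Vu$ is defined by continuity for every $u$ in the energy class $\Hs^s_{ul}$.

\begin{cor}\label{C:pot}
Let $s\in(0,\infty)\setminus\mathbb N$. The conclusion of Theorem \ref{main} holds for solutions $u\in\Hs^s_{ul}$ of \eqref{e0} in $\Om$ in each of the following cases:
\begin{itemize}
\item[(i)] $\omega_V(r)\le\ve'|\log r|^{-s}$ for small $r$, where $\ve'=\ve'(n,s)>0$;
\item[(ii)] $V$ belongs to the parabolic H\"older--Besov space $\mathcal C^{-\theta}=B^{-\theta}_{\infty,\infty}$ for some $\theta<s$;
\item[(iii)] $V$ is a measure with $|V|(Q_r(z))\le Cr^d$ for all $z$ and $r\le1$, where $d>n+2-2s$. This includes $V\in L^p$ with $p\ge1$ and $p>\frac{n+2}{2s}$.
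\end{itemize}
It also holds for $u\in\Hs^{2s}_{ul}$ such that $|H^su|\le C\sum_{|\nu|+2j<2s}|\p_x^\nu\p_t^ju|$ in $\Om$.
\end{cor}

The case of bounded $V$ already contains the theorem of \cite{BG}. The range in (ii) is the one in which the product $Vu$ has a classical meaning, since one cannot expect $u$ to have more than $2s-\theta$ derivatives.

It is natural to ask whether the logarithm is an artifact of the proof, and in particular whether $\omega_V(r)\to0$ suffices. A question of this kind for Schr\"odinger operators motivates \cite{KS}. Our next two results answer both questions in the negative.

\begin{thrm}[Optimality of the modulus]\label{sharp}
Let $n\ge2$ and $s\in(0,\infty)\setminus\mathbb N$. There is a time-independent $u\not\equiv0$, bounded together with all its derivatives, which vanishes to infinite order at the origin and, for some $R$, satisfies \eqref{weak} for all $\gamma\in[0,2s]$ with a finite constant in place of $\ve$.
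\end{thrm}

\begin{thrm}[Failure for form bounded potentials]\label{fail}
Let $n\ge1$ and $0<s<1$. There is a potential $V$, smooth for $t<0$, such that $|V|\le C|t|^{-s}$ and $\omega_V(r)\to0$ as $r\to0$, for which \eqref{e0} has the following solution in $\{t>-1\}$. The function $u$ is bounded together with all its derivatives, it vanishes to infinite order at the origin, and $u\not\equiv0$ in $\Om$ for every $R$.
\end{thrm}

The proof in \cite{BG} rests on the extension problem and on a frequency function in the spirit of Poon \cite{Po}. Later works treat local solutions and space-like propagation \cite{ABDG}, the vanishing order \cite{AB}, nodal sets \cite{AT}, sets of positive measure \cite{BG2} and Hardy potentials \cite{FPS}. As far as we know, all previous strong unique continuation results for \eqref{e0} assume $0<s<1$ and some differentiability of $V$. Carleman type inequalities for $H^s$ appear in \cite{St}. For $(-\Delta)^s$ we refer to \cite{FF}, \cite{Ru}, \cite{GR}, and to Prasad \cite{Pr}, who recently treated $V\in L^{n/2s}_{loc}$ for $0<s<1$ and $n\ge3$.

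We do not use the extension problem. Self-similar variables and Hermite expansions diagonalize $H^s$, as they do for $s=1$ in \cite{E} and \cite{KT}. The use of the Mellin transform goes back to Jerison and Kenig \cite{JK}. Vanishing moments have been exploited in other nonlocal uniqueness problems, see \cite{GR2}, \cite{FL}, \cite{LLY}. The point of the present argument is that the moment conditions place a long row of zeros of a holomorphic function on the characteristic set of the conjugated operator. By the Schwarz lemma, the part of the solution near that set is then exponentially small. What is left obeys an estimate with a gain of $2s$ derivatives, and this is what allows $V$ to be a distribution.

The plan of the paper is the following.
\begin{itemize}
\item In Section \ref{S:fp} we upgrade the vanishing of $u$ from $L^2$ to Sobolev norms.
\item In Section \ref{S:mom} we diagonalize $H^s$ and derive the moment conditions.
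\item Section \ref{S:carl} contains the Carleman estimate, Theorem \ref{carl}.
\item In Section \ref{S:proof} we prove Theorem \ref{main} and Corollary \ref{C:pot}.
\item Sections \ref{S:sharp} and \ref{S:fail} contain the proofs of Theorems \ref{sharp} and \ref{fail}.
\item The Appendix, Section \ref{S:app}, proves a localization lemma for Gaussian norms.
\end{itemize}

We end with two remarks.
\begin{itemize}
\item[1)] We prove Theorem \ref{main} with \eqref{weak} replaced by
\begin{equation}\label{weak2}
r^{2s}\|H^su\|_{\gamma-2s,Q}\le\ve\Big(\frac1{\log(1/|t_0|)}+\frac{r^2}{|t_0|}\Big)^s\|u\|_{\gamma,2Q},\qquad Q=Q_r(x_0,t_0).
\end{equation}
Since $2Q\subset\Om$ forces $r^2\le|t_0|$, \eqref{weak} implies \eqref{weak2} with $2^s\ve$. Thus one may also add to $V$ a function bounded by a small multiple of $|t|^{-s}$. For $s<1$, Theorem \ref{fail} shows that a large multiple is not allowed.
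\item[2)] We do not determine the optimal modulus within the class of potentials, nor the optimal modulus in \eqref{weak} when $n=1$. Our counterexamples are complex valued. Corollary \ref{C:pot} does not cover the Hardy potential of \cite{FPS}, or all of $L^{(n+2)/2s}$.
\end{itemize}

\section{The fractional powers of $H$ in uniformly local spaces}\label{S:fp}

Until the end of Section \ref{S:proof}, the exponent $K$ and the numbered constants $C_0,C_1,\dots$ depend only on $n,s,\gamma$. The constants $C,c$ may also depend on $u$ and $R$. Both $K$ and $C,c$ may change from line to line.

A partition of unity gives the change of scale inequality
\begin{equation}\label{scale}
\|u\|_{\gamma,Q_r(z)}\le C\Big(\frac r\rho+\frac\rho r\Big)^K\sup_{z'\in Q_r(z)}\|u\|_{\gamma,Q_\rho(z')}.
\end{equation}
If a smooth symbol $p(\xi,\tau)$ and all its derivatives are $O((1+\tau^2+|\xi|^4)^{k/4})$, then for every $N$
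\begin{equation}\label{pseudo}
\|p(D)u\|_{\gamma-k,Q_2(z)}\le C(N)\sup_{z'}(1+|z-z'|)^{-N}\|u\|_{\gamma,Q_1(z')}.
\end{equation}
To see this, split $u$ into pieces supported in unit cylinders, and note that commuting $p(D)$ with a coordinate function differentiates $p$. Both inequalities hold for every real $\gamma$.

Fix $\psi\in C_0^\infty(\R^{n+1})$ equal to $1$ near the origin. The operator $H^s(1-\psi(D))$ satisfies \eqref{pseudo} with $k=2s$. By a dyadic decomposition, $H^s\psi(D)$ is the convolution with a function which, together with its derivatives, is $O((1+|z|)^{-n-2-2s})$. Hence $H^s$ maps $\Hs^\gamma_{ul}$ into $\Hs^{\gamma-2s}_{ul}$, and $\langle H^su,\vf\rangle=\int u\,(-\p_t-\Delta)^s\vf$ for $\vf\in\mathcal S(\R^{n+1})$.

From now until the end of the proof of Theorem \ref{main}, $u\in\Hs^\gamma_{ul}$ satisfies \eqref{weak2} and vanishes to infinite order as in Definition \ref{D:van}. We put $f=H^su$.

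\begin{lemma}\label{L:flat}
Let $z_0=(x_0,t_0)$, with $t_0<0$ and $|x_0|\le2|t_0|^{1/5}$, and let $r=|t_0|$. Then, as $r\to0$, we have $\|u\|_{\gamma,Q_r(z_0)}+\|f\|_{\gamma-2s,Q_r(z_0)}=O(r^N)$ for every $N$.
\end{lemma}

\begin{proof}
Put
\[
A(z)=\|u\|_{\gamma,Q_{2r}(z)},\qquad B(z)=\|u\|_{0,Q_r(z)},\qquad F(z)=r^{2s}\|f\|_{\gamma-2s,Q_r(z)}.
\]
By \eqref{scale} these functions are bounded by $Cr^{-K}$. With $p=(1-\psi)(i\tau+|\xi|^2)^{-s}$, the identity $I=\psi(D)+p(D)H^s$ and \eqref{pseudo}, applied to $u\circ\delta_r$, give
\[
A(z)\le C(N)\sup_{z'}(1+|z-z'|/r)^{-N}(B+F)(z').
\]
With $\varrho(z)=(1+|z-z_0|/r)^{-N}$ it follows that $\sup\varrho A\le C(N)\sup\varrho(B+F)$.

If $|z-z_0|\ge r^{1/2}/2$, then $\varrho(B+F)\le C(N)r^{N/2-K}$. Otherwise $Q_{2r}(z)\subset\Om$ for small $r$. In this case $B(z)=O(r^N)$ by Definition \ref{D:van}, and $F(z)\le C|\log r|^{-s}A(z)$ by \eqref{weak2}. For small $r$ the last term can be absorbed, and so $A(z_0)+F(z_0)=O(r^{N/2-K})$.
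\end{proof}

\section{From the equation to a moment problem}\label{S:mom}

For $t<0$ we write $T=-t=e^{-\sigma}$ and $x=T^{1/2}y$, and we set
\begin{equation}\label{vg}
v(y,\sigma)=e^{-|y|^2/8}u(x,t),\qquad g(y,\sigma)=T^se^{-|y|^2/8}f(x,t).
\end{equation}
The Hermite functions $h_\alpha=c_\alpha e^{|y|^2/8}\p^\alpha e^{-|y|^2/4}$, with suitable $c_\alpha>0$, form an orthonormal basis of $L^2(\Rn)$. They satisfy $\mathcal Nh_\alpha=|\alpha|h_\alpha$, where $\mathcal N=-2\Delta+|y|^2/8-n/2$. Let
\[
v_\alpha(\sigma)=\int vh_\alpha\,dy,\qquad\hat v_\alpha(\zeta)=\int_\R e^{\zeta\sigma}v_\alpha(\sigma)\,d\sigma.
\]
For $\beta\ge1$ let $X^\gamma_\beta$ be the Hilbert scale over $L^2(dy\,d\sigma)$ generated by $(\beta+\mathcal N+|D_\sigma|)^{1/2}$, and let $[v]_{\gamma,\beta}$ be the norm of $e^{\beta\sigma}v$ in $X^\gamma_\beta$. Thus
\[
[v]_{\gamma,\beta}^2=\frac1{2\pi}\sum_\alpha\int_\R(\beta+|\alpha|+|\tau|)^\gamma|\hat v_\alpha(\beta+i\tau)|^2d\tau.
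\]
We also put $M(\beta)=[v]_{0,\beta}=\|e^{\beta\sigma}v\|_{L^2}$.

These norms can be localized. Let $\mu=(\beta+|y|^2)^{1/2}$ and $r_\beta(z)=c_0T^{1/2}/\mu$. If $c_0$ is a small absolute constant, then on $Q_{10r_\beta(z)}(z)$ the functions $T,\mu,r_\beta$ vary by at most a factor $2$, and $\sigma$ varies by at most $1/\beta$. A Vitali selection gives cylinders $Q_i=Q_{r_i}(z_i)$, $r_i=r_\beta(z_i)$, such that the $\frac12Q_i$ cover $\{t<0\}$ and the $2Q_i$ have overlap bounded in terms of $n$. A subscript $i$ denotes the value at $z_i$. The next lemma is proved in the Appendix.

\begin{lemma}\label{L:loc}
Let $b_i=e^{\beta\sigma_i-|y_i|^2/8}\mu_i^{\gamma-(n+2)/2}$. With constants depending only on $n,s,\gamma$,
\[
[v]_{\gamma,\beta}^2\approx\sum_ib_i^2\|u\|_{\gamma,Q_i}^2\approx\sum_ib_i^2\|u\|_{\gamma,2Q_i}^2,\qquad
[g]_{\gamma-2s,\beta}^2\approx\sum_ib_i^2\big(r_i^{2s}\|f\|_{\gamma-2s,Q_i}\big)^2.
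\]
\end{lemma}

\begin{lemma}\label{L:transfer}
There are $\beta_0,S_0\ge1$ such that $[v]_{\gamma,\beta}$ and $[g]_{\gamma-2s,\beta}$ are finite for $\beta\ge\beta_0$. Moreover, for $\beta\ge\beta_0$ and $S\ge S_0$,
\begin{equation}\label{transfer}
[g]_{\gamma-2s,\beta}\le C_0\ve\Big(\frac1S+\frac1\beta\Big)^s[v]_{\gamma,\beta}+C\beta^Ke^{(\beta+K)S}+(C\beta)^{\beta+K},
\end{equation}
with $C$ independent of $\beta$ and $S$.
\end{lemma}

\begin{proof}
By \eqref{scale}, the local norms in Lemma \ref{L:loc} are at most $C\mu_i^Ke^{K|\sigma_i|}$. The $dy\,d\sigma$ measure of $Q_i$ is comparable to $\mu_i^{-n-2}$. Hence any family of cylinders contributes to the sums at most
\begin{equation}\label{crude}
C\iint e^{2\beta\sigma+K|\sigma|-|y|^2/4}\mu^K\,dy\,d\sigma,
\end{equation}
where the integral is taken over their union. For $\beta\ge\beta_0$, the cylinders with $\sigma_i\le S$ thus contribute at most $C\beta^Ke^{(2\beta+K)S}$.

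Consider the cylinders with $\sigma_i>S$. On those with $|x_i|\ge T_i^{1/5}$ we have $|y|^2\ge ce^{3\sigma/5}$, and \eqref{crude} converges. On the others the local norms are $O(T_i^N)$ for every $N$ and fixed $\beta$, by Lemma \ref{L:flat} and \eqref{scale}. This proves finiteness.

For \eqref{transfer} we split these cylinders differently. If $|x_i|\ge R/2$, then $|y|^2\ge ce^\sigma$ on $Q_i$, and \eqref{crude} is at most
\[
C\beta^K\int_\R e^{(2\beta+K)\sigma-ce^\sigma}d\sigma\le(C\beta)^{2\beta+K}.
\]
If $|x_i|<R/2$ and $S_0$ is large, then $2Q_i\subset\Om$. We then use \eqref{weak2}, the bound $r_i^2/T_i\le1/\beta$, and Lemma \ref{L:loc}.
\end{proof}

We can now diagonalize $H^s$. Let $m(\la)=\G(\la)/\G(\la+s)$.

\begin{prop}\label{P:mellin}
For every $\alpha$ we have, as meromorphic functions in $\Re\zeta>\beta_0$,
\begin{equation}\label{diag}
\hat v_\alpha(\zeta)=m\big(\tfrac{|\alpha|}2-\zeta\big)\,\hat g_\alpha(\zeta).
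\end{equation}
Moreover,
\begin{equation}\label{zeros}
\hat v_\alpha\big(\tfrac{|\alpha|}2+s+j\big)=0,\qquad j=0,1,2,\dots
\end{equation}
\end{prop}

\begin{proof}
Let $G(x,T)=(4\pi T)^{-n/2}e^{-|x|^2/4T}$. Put $u_\alpha(T)=\int u(x,-T)\p_x^\alpha G(x,T)\,dx$, and define the distribution $f_\alpha$ in the same way. Up to the same nonzero constant, which we suppress, $u_\alpha=T^{-|\alpha|/2}v_\alpha$ and $f_\alpha=T^{-|\alpha|/2-s}g_\alpha$. Write $\la=|\alpha|/2-\zeta$, so that
\[
\hat v_\alpha(\zeta)=\int_0^\infty u_\alpha(T)T^{\la-1}dT.
\]
This integral converges absolutely for $\Re\la<0$. Near $T=0$ this follows from Lemma \ref{L:transfer}, and near infinity from the bound $\int_T^{T+1}|u_\alpha|\le C$.

For $\eta\in C_0^\infty(0,\infty)$ let $D^s\eta$ be the Riemann--Liouville derivative, whose Laplace transform is $p^s\int e^{-pT}\eta(T)dT$. It vanishes near $0$ and is $O(T^{-1-s})$ at infinity. Writing $T^{-\la}=\G(\la)^{-1}\int_0^\infty e^{-pT}p^{\la-1}dp$ and continuing analytically, we find
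\begin{equation}\label{RL}
\int_0^\infty D^s\eta\ T^{-\la}dT=\frac{e(\la)}{m(\la)}\quad\text{for }\Re\la>-s,\qquad e(\la)=\int_0^\infty\eta\ T^{-\la-s}dT.
\end{equation}
Taking Fourier transforms, one sees that $(\p_T-\Delta)^s(\eta\,\p^\alpha G)=(D^s\eta)\,\p^\alpha G$. Therefore
\[
F(\rho):=\langle f_\alpha,\eta(\cdot/\rho)\rangle=\rho^{-s}\int_0^\infty u_\alpha(T)(D^s\eta)(T/\rho)\,dT.
\]
The last expression is $O(\rho^{1-s})$ as $\rho\to\infty$. As $\rho\to0$ we have $F=O(\rho^N)$ for every $N$, because $[g]_{\gamma-2s,\beta}<\infty$ for all large $\beta$. Hence
\[
\mathcal F(\la)=\int_0^\infty F(\rho)\rho^{\la+s-2}d\rho
\]
is holomorphic for $\Re\la<0$.

In the strip $-s<\Re\la<0$, Fubini's theorem and \eqref{RL} give $\mathcal F(\la)=e(\la)\hat v_\alpha(\zeta)/m(\la)$. By continuation this holds for all $\Re\la<0$. Since $s\notin\mathbb N$, the function $1/m$ has poles at the points $-s-j$. We can choose $\eta$ with $e\ne0$ at any given point, and \eqref{zeros} follows. Finally, $F$ is a multiplicative convolution of $f_\alpha$ and $\eta$, so that $\mathcal F(\la)=e(\la)\hat g_\alpha(\zeta)$ for large $\Re\zeta$. This gives \eqref{diag}.
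\end{proof}

\section{A Carleman estimate with an exponentially small remainder}\label{S:carl}

By Stirling's formula and the reflection formula,
\begin{equation}\label{stir}
|m(\la)|\le C(s)(1+|\la|)^{-s}\qquad\text{if }\dist(\Re\la,\mathbb Z)\ge\tfrac14.
\end{equation}
Let $\mathcal B=\frac14+\frac12\mathbb N$.

\begin{thrm}[Carleman estimate]\label{carl}
Let $\beta\in\mathcal B$, $\beta>2\beta_0$ and $1\le a\le\beta/2$. Then
\begin{align}
[v]_{\gamma,\beta}&\le C_1\beta^s[g]_{\gamma-2s,\beta},\label{c1}\\
[v]_{\gamma,\beta}&\le C_1\Big(\frac\beta a\Big)^s[g]_{\gamma-2s,\beta}+C_1\beta^{\gamma/2}\,2^{-a/8}\sqrt{M(\beta-a)M(\beta+a)}.\label{c2}
\end{align}
\end{thrm}

\begin{proof}
We may assume that $v\not\equiv0$. For $\zeta=\beta+i\tau$ and $\la=|\alpha|/2-\zeta$ we have $\beta+|\alpha|+|\tau|\le3(\beta+|\la|)$. By \eqref{stir},
\[
(\beta+|\alpha|+|\tau|)^s|m(\la)|\le C(s)\Big(\frac{\beta+|\la|}{1+|\la|}\Big)^s.
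\]
Together with \eqref{diag}, this proves \eqref{c1}. It also bounds the contribution of the region $|\la|>a/8$ by the first term on the right of \eqref{c2}. In the remaining region $\beta+|\alpha|+|\tau|\le4\beta$. It therefore suffices to prove that
\begin{equation}\label{low}
\sum_\alpha\int_{\{\tau:\,|\la|\le a/8\}}|\hat v_\alpha(\beta+i\tau)|^2d\tau\le2\cdot4^{s-a/8}M(\beta-a)M(\beta+a).
\end{equation}

Choose $\sigma_0$ such that $e^{-a\sigma_0}M(\beta+a)=e^{a\sigma_0}M(\beta-a)$, and let $E_\alpha=\|e^{a|\sigma-\sigma_0|+\beta\sigma}v_\alpha\|_{L^2}$. Then $\sum_\alpha E_\alpha^2\le2M(\beta-a)M(\beta+a)$. By the Cauchy--Schwarz inequality,
\[
F_\alpha(\zeta)=e^{-(\zeta-\beta)\sigma_0}\hat v_\alpha(\zeta)
\]
satisfies $|F_\alpha|\le2a^{-1/2}E_\alpha$ in the strip $|\Re\zeta-\beta|\le3a/4$. Moreover $|F_\alpha|=|\hat v_\alpha|$ on the line $\Re\zeta=\beta$.

Suppose that the term with index $\alpha$ is present in \eqref{low}. Then the disc $|\zeta-|\alpha|/2|\le a/2$ lies in this strip. By \eqref{zeros}, $F_\alpha$ has at least $a/8-s$ zeros in the concentric disc of radius $a/8$. In the smaller disc, each of the corresponding Blaschke factors of the larger disc has modulus at most $8/17<1/2$. Hence
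\[
|F_\alpha(\zeta)|\le2^{s-a/8}\cdot2a^{-1/2}E_\alpha\qquad\text{for }|\la|\le a/8.
\]
We square, integrate over an interval of length at most $a/4$, and sum over $\alpha$. This gives \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

We use Carleman's criterion for the Stieltjes problem \cite[Chapter 4]{Sch}: two positive measures on $[0,\infty)$ with the same finite moments $N_j$ coincide if $\sum_jN_j^{-1/2j}=\infty$. Separating real and imaginary parts, and then positive and negative parts, we get the following consequence. A complex measure $\nu$ on $[0,\infty)$ whose moments all vanish is zero, provided the moments of $|\nu|$ satisfy the same condition.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $v\not\equiv0$. Then $L(\beta)=\log M(\beta)$ is convex, and smooth for $\beta>\beta_0$. Put $\ell(\beta)=L(\beta)/\beta$.

\medskip
\noindent\textbf{Step 1:} We claim that
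\begin{equation}\label{lower}
\ell(\beta)\ge\tfrac32\log\beta\qquad\text{for all large }\beta.
\end{equation}
Otherwise there are arbitrarily large $B$ with $L(B)<\frac32B\log B$. By convexity, $L(\beta)\le C+\frac32\beta\log B$ on $[\beta_0,B]$. Fix $\alpha$, and fix $\kappa\in|\alpha|/2+s+\mathbb N$ with $\kappa\ge\beta_0+1$. Let $\nu$ be the image of $e^{\kappa\sigma}v_\alpha\,d\sigma$ under $\sigma\mapsto e^\sigma$. By \eqref{zeros}, all moments of $\nu$ vanish. Those of $|\nu|$ satisfy
\[
N_j\le M(\kappa+j-1)+M(\kappa+j+1).
\]
Thus $N_j^{1/2j}\le CB^{3/4}$ for $B/4\le j\le B/2$, and $\sum_jN_j^{-1/2j}\ge cB^{1/4}$. Since $B$ is arbitrarily large, $\nu=0$. As $\alpha$ is arbitrary, $v\equiv0$, a contradiction.

In particular $\ell\to\infty$. Since $\beta^2\ell'=\beta L'-L$ is nondecreasing, $\ell$ and $L$ are increasing for large $\beta$.

\medskip
\noindent\textbf{Step 2:} Take $S=\ell(\beta)/2$ in \eqref{transfer}. By \eqref{lower}, for large $\beta$ the last two terms add up to at most $M(\beta)^{3/4}$, which is at most $\ve\beta^{-s}M(\beta)$. Since $M(\beta)\le[v]_{\gamma,\beta}$, we obtain
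\begin{equation}\label{small}
[g]_{\gamma-2s,\beta}\le C_2\ve\Big(\frac1{\ell(\beta)}+\frac1\beta\Big)^s[v]_{\gamma,\beta}.
\end{equation}
Combined with \eqref{c1}, this gives $1\le C_1C_2\ve(1+\beta/\ell(\beta))^s$. Hence, given $A\ge10^3$, if $\ve$ is small in terms of $A,n,s,\gamma$, then
\begin{equation}\label{upper}
\ell(\beta)\le\beta/A\qquad\text{for all large }\beta\in\mathcal B.
\end{equation}

\medskip
\noindent\textbf{Step 3:} Let $\delta=10^{-3}$, let $B\in\mathcal B$ be large, and put $a=\delta B/\ell(B)$. Then $a\ge\delta A\ge1$, and $a/B\to0$ as $B\to\infty$. For $\beta\in\mathcal B\cap[B,2B]$, \eqref{small} and \eqref{upper} give
\[
C_1(\beta/a)^s[g]_{\gamma-2s,\beta}\le C_1C_2\ve(4/\delta)^s[v]_{\gamma,\beta}\le\tfrac12[v]_{\gamma,\beta},
\]
provided $\ve$ is small. We absorb this term in \eqref{c2} and use $[v]_{\gamma,\beta}\ge\beta^{\gamma/2}M(\beta)$. The result is
\[
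L(\beta+a)+L(\beta-a)-2L(\beta)\ge\tfrac{\log2}4\,a-2\log(2C_1)\ge\tfrac a8,
\]
if $A$ has been fixed large in terms of $C_1$. This also fixes $\ve$. By convexity,
\[
L'(\beta+a)-L'(\beta-a)\ge\tfrac18.
\]
The interval $[B,2B]$ contains at least $B/4a$ disjoint intervals $[\beta-a,\beta+a]$ with $\beta\in\mathcal B$. Consequently $L'(2B)\ge B/32a=\ell(B)/32\delta$, and
\[
\ell(5B)\ge\tfrac35L'(2B)\ge10\,\ell(B).
\]
Since $5\mathcal B\subset\mathcal B$, we can iterate and find $\ell(5^jB)\ge10^j\ell(B)$. This contradicts \eqref{upper}. Thus $v\equiv0$, that is, $u=0$ for $t<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:pot}]
We may decrease $R$, so that only small radii matter. Let $\chi\in C_0^\infty(Q_2(0))$ equal $1$ on $Q_1(0)$. For $\vf\in C_0^\infty(Q_1(0))$, scaling gives
\[
r^{2s}|\langle(Vu)_Q,\vf\rangle|\le\omega_V(2r)\|H^{s/2}(\chi u_Q)\|_{L^2}\|H^{s/2}\vf\|_{L^2}\le C(n,s)\,\omega_V(2r)\|u\|_{s,2Q}\|\vf\|_{\Hs^s}.
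\]
Thus (i) follows from Theorem \ref{main} with $\gamma=s$.

If $\vf$ is supported in a cylinder of radius $r\le1$ and $0\le\vartheta<s$, Poincar\'e's inequality gives $\|\vf\|_{\Hs^\vartheta}\le Cr^{s-\vartheta}\|H^{s/2}\vf\|_{L^2}$. Therefore an estimate
\begin{equation}\label{mult}
|\langle V,\vf\psi\rangle|\le C\|\vf\|_{\Hs^\vartheta}\|\psi\|_{\Hs^\vartheta}
\end{equation}
implies $\omega_V(r)\le Cr^{2(s-\vartheta)}$, and hence (i). Let $\Delta_j$, $j\ge0$, be the parabolic Littlewood--Paley projections.

In case (ii), $\|\Delta_jV\|_{L^\infty}\le C2^{j\theta}$. Take $\max(\theta,0)<\vartheta<s$. Then $\|\Delta_j(\vf\psi)\|_{L^1}\le C2^{-j\vartheta}\|\vf\|_{\Hs^\vartheta}\|\psi\|_{\Hs^\vartheta}$, since for large $j$ one of the two factors must have frequency at least $c2^j$. Summing over $j$ gives \eqref{mult}.

In case (iii), write $\Delta_j\vf$ as its own convolution with a Schwartz kernel at scale $2^{-j}$. The Cauchy--Schwarz inequality gives $\int|\Delta_j\vf|^2d|V|\le C2^{j(n+2-d)}\|\Delta_j\vf\|_{L^2}^2$. So \eqref{mult} holds when $\vartheta\ge0$ and $2\vartheta>n+2-d$.

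For the last assertion take $\gamma=2s$, and note that $\|\p_x^\nu\p_t^ju\|_{0,Q}\le Cr^{-|\nu|-2j}\|u\|_{2s,Q}$.
\end{proof}

\section{Optimality of the logarithmic modulus}\label{S:sharp}

Here we prove Theorem \ref{sharp}. As in the constructions of Meshkov \cite{Me} and Wolff \cite{Wo}, we pass through harmonic functions of increasing degree. Since the operator is nonlocal we cannot use cut-off functions. They are replaced by a variant of Stieltjes' log-normal function with vanishing moments.

The function $u$ will depend only on $w=x_1+ix_2=e^{-\rho/2+i\theta}$. Then $f=H^su=(-\Delta)^su$, computed in $\R^2$. For $P=P(\rho)$ we write $\hat P(\zeta)=\int e^{\zeta\rho}P\,d\rho$, so that $P$ is a superposition of the powers $|w|^{2\zeta}$. Suppose that $P$ and its derivatives have Gaussian decay. The formula for the Fourier transform of a solid harmonic times a power \cite[Chapter IV, \S4]{SW} gives $(-\Delta)^s(w^kP)=|w|^{-2s}w^k\Lambda_kP$, where
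\[
\widehat{\Lambda_kP}=\la_k\hat P,\qquad\la_k(\zeta)=4^s\frac{\G(k+1+\zeta)}{\G(k+1+\zeta-s)}\,\frac{\G(s-\zeta)}{\G(-\zeta)},\qquad-k-1<\Re\zeta<s.
\]

\medskip
\noindent\textbf{Step 1: the profile.} Define $\kappa$ and $\kappa_0$ by
\[
\hat\kappa(\zeta)=e^{\zeta(\zeta-1)/4}(1-e^{2\pi i\zeta})(1-e^{2\pi i(\zeta-s)}),\qquad\hat\kappa_0(\zeta)=\frac{\hat\kappa(\zeta)}{\hat\kappa'(0)\,\zeta(1-\zeta)}.
\]
Then $\hat\kappa_0(0)=1$ and $\hat\kappa_0(1)=-1$. The function $\kappa$ has no real zeros. Indeed, it is a combination of the functions $e^{-(\rho+1/4-2\pi ij)^2}$, $j=0,1,2$, in which the last one dominates.

The poles of $\la_k$ are simple and are zeros of $\hat\kappa$ and $\hat\kappa_0$. Also $\la_k(0)=\la_k(1)=0$. At a fixed distance from its poles, $|\la_k|\le Ck^s(1+|\zeta|)^{2s}$ for $k\ge1$. Hence the functions
\[
\hat\kappa,\qquad\hat\kappa_0,\qquad k^{-s}\la_k\hat\kappa,\qquad k^{-s}\la_k\hat\kappa_0/\zeta,\qquad k^{-s}\la_k\hat\kappa_0/(1-\zeta)
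\]
are entire and bounded by $Ce^{\Re(\zeta^2)/4+C|\zeta|}$, uniformly in $k$. Shifting the contour to $\Re\zeta=2\rho$, we see that their inverse transforms are $O(e^{-\rho^2/2})$, together with all derivatives and uniformly in $k$.

Let $\phi(\rho)=\min(1,e^{-\rho})$. Choose $c_*\in\mathbb C$ outside the curve traced by $-(\kappa_0*\phi)/\kappa$. Then $P_\infty=\kappa_0*\phi+c_*\kappa$ has no zeros. Moreover $P_\infty\to1$ as $\rho\to-\infty$ and $e^\rho P_\infty\to-1$ as $\rho\to+\infty$, and the derivatives of these two functions tend to zero at the respective ends. Hence $|P_\infty|\approx\phi$. For a large parameter $L$ put
\[
P=\kappa_0*(\phi\,1_{[-L,L]})+c_*\kappa.
\]
The transform of $\phi\,1_{[-L,L]}$ is $\frac{1-e^{-L\zeta}}\zeta+\frac{1-e^{L(\zeta-1)}}{1-\zeta}$, and $\phi(\rho')\le e^{|\rho-\rho'|}\phi(\rho)$. Therefore, with $C$ independent of $k$ and $L$,
\begin{equation}\label{Pb}
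\begin{aligned}
|P|&\le C\phi\,e^{-\dist(\rho,[-L,L])^2/3},\\
|P-P_\infty|&\le C\phi\,e^{-(L-|\rho|)^2/3}\qquad\text{for }|\rho|\le L,\\
|\Lambda_kP|&\le Ck^s\phi\,e^{-\dist(\rho,\{-L,0,L\})^2/3}.
\end{aligned}
\end{equation}
The same bounds hold for the derivatives.

\medskip
\noindent\textbf{Step 2: the series.} As $k\to\infty$, $k^{-s}\Lambda_{k+1}\kappa$ converges pointwise to the function with transform $4^s\G(s-\zeta)\hat\kappa(\zeta)/\G(-\zeta)$, which is not a multiple of $\kappa$. So there are $p_1,p_2\in\R$ and $k_0\ge2$ such that the matrices
\[
A_k=\begin{pmatrix}\kappa(p_1)&\kappa(p_2)\\k^{-s}\Lambda_{k+1}\kappa(p_1)&k^{-s}\Lambda_{k+1}\kappa(p_2)\end{pmatrix},\qquad k\ge k_0,
\]
have uniformly bounded inverses. With $c_k=e^{L(k-1)^2/4}$ we set
\[
U_k=c_kw^kP(\rho-Lk),\qquad B_{k,l}=c_{k+1}w^{k+1}\kappa(\rho-Lk-\tfrac L2+p_l),
\]
and
\[
u=\sum_{k\ge k_0}\big(U_k+b_{k,1}B_{k,1}+b_{k,2}B_{k,2}\big),
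\]
where the bounded sequence $b$ is to be chosen. For large $L$, the Gaussian bounds show that the series converges in $\mathcal S(\R^2)$.

On the annulus $Lk\le\rho\le L(k+1)$, $k\ge k_0$, put
\[
d=\rho-Lk-\tfrac L2,\qquad N_k=c_{k+1}|w|^{k+1}e^{ik\theta},\qquad\mathcal E=|N_k|\max(1,e^{-d/2}).
\]
Then $\mathcal E$ is a continuous function of $|w|$, and on this annulus $d\log\mathcal E/d\log|w|\in\{k+1,k+2\}$. A direct computation gives
\begin{equation}\label{terms}
\begin{aligned}
U_{k+1+j}/N_k&=e^{i(j+1)\theta}e^{L(j^2-j)/4-jd/2}\,P(d-\tfrac L2-jL),\\
B_{k+j,l}/N_k&=e^{i(j+1)\theta}e^{L(j^2-j)/4-jd/2}\,\kappa(d-jL+p_l).
\end{aligned}
\end{equation}
For the corresponding terms of $|w|^{2s}f$, one replaces $P$ and $\kappa$ by their images under $\Lambda_{k+1+j}$.

Take first $b=0$. All the following estimates are uniform in $k$. By \eqref{Pb} and \eqref{terms}, the terms $U_{k+1+j}$ with $j\ne0,-1$ add up to $O(e^{-L/4}\mathcal E)$. The term with $j=0$ has size at most $C|N_k|$, and at least $c|N_k|$ when $d\ge0$. The term with $j=-1$ has size at most $C|N_k|e^{-d/2}$, and at least $c|N_k|e^{-d/2}$ when $d\le0$. Thus there is $D$, independent of large $L$, such that
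\begin{equation}\label{out}
|u|\le C\mathcal E,\quad|w|^{2s}|f|\le Ck^s\mathcal E\quad\text{for all }d,\qquad|u|\ge c\,\mathcal E\quad\text{for }|d|\ge D.
\end{equation}
Furthermore, as $L\to\infty$,
\begin{equation}\label{in}
u/N_k\longrightarrow e^{i\theta}-e^{-d/2},\qquad k^{-s}|w|^{2s}f/N_k\longrightarrow0\qquad\text{in }C^1(\{|d|\le D\}).
\end{equation}

Let $w_k$ be the point $d=\theta=0$. We choose $b$ so that $u(w_k)=f(w_k)=0$ for all $k\ge k_0$. With the normalization in \eqref{in}, this is a linear system in $\ell^\infty$ with diagonal blocks $A_k$. By \eqref{terms} and \eqref{in}, its off-diagonal part and its right-hand side tend to $0$ as $L\to\infty$. So it has a solution with $\|b\|_{\ell^\infty}\to0$, and for this choice \eqref{out} and \eqref{in} remain true.

We now fix a large $L$. The only zero of $e^{i\theta}-e^{-d/2}$ is $d=\theta=0$, and it is nondegenerate. With $Z=\{0\}\cup\{w_k\}\subset\R$, we conclude that for small $|w|$
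\begin{equation}\label{final}
|u|\approx\mathcal E\,\frac{\dist(w,Z)}{|w|},\qquad|f|\le C\,|\log|w||^s|w|^{-2s}|u|.
\end{equation}
Since $\mathcal E\le Ce^{-c\rho^2}$, the function $u$ vanishes to infinite order at $w=0$.

\medskip
\noindent\textbf{Step 3: the inequality.} Let $Q$ be a small cylinder near the origin, projecting onto the disc $B_r(w_*)$. Put
\[
R_*=|w_*|+r,\qquad\ell=|\log R_*|,\qquad\nu=\ell r/R_*,\qquad h=\dist(w_*,Z)+r.
\]
The function $|\log|w||^s|w|^{-2s-1}\mathcal E$ increases with $|w|$ near $0$. So \eqref{final} gives $|f|\le C\ell^sR_*^{-2s-1}\mathcal E(R_*)h$ on $Q$.

The disc $B_{7r/4}(w_*)$ contains a disc of radius $cr$ on which $|w|\ge R_*+r/2$ and $|\Im w|\ge cr$. There $\dist(w,Z)\ge ch$ and $\mathcal E\ge e^{c\nu}\mathcal E(R_*)$, so that $|u|\ge ce^{c\nu}R_*^{-1}\mathcal E(R_*)h$. Hence
\[
r^{2s}\|f\|_{0,Q}\le C\ell^{-s}\nu^{2s}e^{-c\nu}\|u\|_{0,2Q}\le C|\log r|^{-s}\|u\|_{0,2Q}.
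\]
In the last inequality we used $|\log r|=\ell+\log\ell-\log\nu\le C\ell(1+|\log\nu|)$. Since $\|\cdot\|_{\gamma,Q}$ increases with $\gamma$, this proves Theorem \ref{sharp}.\qed

\section{A form bounded potential without strong unique continuation}\label{S:fail}

Here we prove Theorem \ref{fail}. It suffices to take $n=1$, since the other variables can be ignored. Let $0<s<1$, and let $E=t_+^{s-1}G(x,t)/\G(s)$ be the fundamental solution of $H^s$. We assign to $x^it^j$ the degree $i+2j$, and denote by $J_k$ the Taylor polynomial of degree $k$ at the origin.

If $W\in C_0^\infty$ and $\vf\in C^\infty$, the Volterra equation
\begin{equation}\label{volt}
w=\vf+E*(Ww)
\end{equation}
has a unique solution in $L^2_{loc}$. It is smooth, and it depends continuously on $\vf$ in $C^\infty$. This follows by contraction, since the convolution with $e^{-At}E$ has norm at most $A^{-s}$ on $L^2$ and on every $C^j$.

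The first lemma is in the spirit of \cite{DSV}.

\begin{lemma}\label{L:jet}
If $O\Subset\{t<0\}$ is a ball, then $e\mapsto J_k(E*e)$ maps $C_0^\infty(O)$ onto the polynomials of degree at most $k$.
\end{lemma}

\begin{proof}
Otherwise a nonzero operator $\sum_jp_j(\p_x)H^j$ annihilates $E$ in $-O$, and hence in $\{t>0\}$ by analyticity. There $H^jE=t^{s-1-j}G/\G(s-j)$. Taking the Fourier transform in $x$, we find $\sum_jp_j(i\xi)t^{s-1-j}/\G(s-j)\equiv0$. So all $p_j$ vanish, a contradiction.
\end{proof}

The second lemma produces a rapidly oscillating potential which raises the order of vanishing.

\begin{lemma}\label{L:block}
For every large $k$ there are $W_k\in C_0^\infty(\{t<0\})$ and a polynomial $p_k\ne0$ of degree at most $k$, such that the solution of $w_k=p_k+E*(W_kw_k)$ satisfies $J_{k+1}w_k=0$. Moreover,
\begin{equation}\label{Wk}
|W_k|\le C|t|^{-s},\qquad\Big|\int_{-\infty}^xW_k(x',t)\,dx'\Big|\le\ve_k|t|^{1/2-s},\qquad\ve_k\to0,
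\end{equation}
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $f\in L^2$ have compact support in $\{t<0\}$. Put $w=E*f-J_k(E*f)$ and $\beta=k/2+1/4$, and define $v,g$ from $w,f$ by \eqref{vg}. We claim that $e^{\beta\sigma}v=\M(e^{\beta\sigma}g)$, where $\M$ acts on the coefficient of $h_{k+l}$ by the multiplier $\M_l=m(l/2-1/4-i\tau)$ in the variable $\sigma$.

In the notation of the proof of Proposition \ref{P:mellin}, the semigroup property gives
\[
(E*f)_j(T)=\frac1{\G(s)}\int_T^\infty(T'-T)^{s-1}f_j(T')\,dT'.
\]
For $\Re\la>0$, the Mellin transform of this function is $m(\la)\int f_jT^{\la+s-1}dT$. The function $(J_k(E*f))_j$ is a polynomial in $T$ of degree at most $(k-j)/2$, and the difference of the two is $O(T^{(k+1-j)/2})$ as $T\to0$. So the Mellin transform of the difference converges for $(j-k-1)/2<\Re\la<(j-k)/2$, and it is given there by the same meromorphic function. This proves the claim.

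In particular, $\M_0$ is the convolution with the kernel $e^{\sigma/4}[(1-e^{-\sigma})_+^{s-1}-1]/\G(s)$, which is nonzero almost everywhere. By compactness there are $\phi_1,\dots,\phi_N\in C_0^\infty(0,1)$ such that the $\M_0\phi_i$ have no common zero in $[0,1]$. The complex coefficients for which a linear combination of the $\M_0\phi_i$ has a zero in $[0,1]$ form a smooth one-parameter family of complex hyperplanes, which is a null set. So there is $\phi\in C_0^\infty(0,1)$ with $\M_0\phi\ne0$ on $[0,1]$. With $\psi=\phi/\M_0\phi\in C_0^\infty(0,1)$ we have $\psi\M_0\phi=\phi$.

\medskip
\noindent\textbf{Step 2:} There are even functions $q_k\in C_0^\infty(\R)$ such that $|q_k|\le2$ and, as $k\to\infty$,
\begin{equation}\label{qk}
\sup_y\Big|\int_{-\infty}^yq_k\Big|\to0,\qquad\int q_kh_kh_{k+l}\to\delta_{l0}\quad\text{for each even }l.
\end{equation}
To see this, write $y=2\sqrt{2k+1}\cos\theta$ and $\Theta_k=(\frac k2+\frac14)(\sin2\theta-2\theta)+\frac{3\pi}4$. The Plancherel--Rotach formula \cite[Theorem 8.22.9]{Sz} gives, locally uniformly in $\theta\in(0,\pi)$,
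\[
h_kh_{k+l}\,|dy|=\tfrac2\pi\big(\sin\Theta_k\sin(\Theta_k-l\theta)+o(1)\big)\,d\theta.
\]
Take $q_k=-2\chi(\theta)\cos2\Theta_k$, where $\chi\in C_0^\infty(0,\pi)$, $0\le\chi\le1$ and $\chi(\pi-\theta)=\chi(\theta)$. Integration by parts shows that the first quantity in \eqref{qk} is $O(k^{-1/2})$, and that the second tends to $\frac1\pi\int_0^\pi\chi\cos l\theta\,d\theta$. Letting $\chi\nearrow1$ slowly as $k\to\infty$, we obtain \eqref{qk}.

\medskip
\noindent\textbf{Step 3:} Using the coefficients of $h_{k+l}$, with $h_j=0$ for $j<0$, we regard the functions of parity $(-1)^k$ in $y$ as elements of $\ell^2(2\mathbb Z;L^2(\R))$. Fix a square root of each multiplier $\M_l$, and let
\[
K_k=\M^{1/2}\,\psi(\sigma)q_k(y)\,\M^{1/2}.
\]
Its $(l,l')$ block is the bounded scalar $\int q_kh_{k+l}h_{k+l'}$ times the operator $\M_l^{1/2}\psi\M_{l'}^{1/2}$. By \eqref{stir} this operator is compact, and discarding the blocks with $|l|>N$ or $|l'|>N$ changes $K_k$ by $O(N^{-s/2})$ in norm, uniformly in $k$.

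Thus $(K_k)$ is precompact in norm, and its limit points are compact operators. By \eqref{qk}, each limit point has the eigenvalue $1$, with eigenvector $\M_0^{1/2}\phi$ in the component $l=0$. Nonzero eigenvalues of compact operators are stable under small perturbations. Hence $K_k$, and with it $\psi q_k\M$, has an eigenvalue $\nu_k\to1$.

An eigenfunction of $\psi q_k\M$ has compact support. We write it as $e^{\beta\sigma}g$, let $f\ne0$ correspond to $g$, and put
\[
W_k=\nu_k^{-1}T^{-s}\psi(\sigma)q_k(y),\qquad p_k=-J_k(E*f),\qquad w_k=p_k+E*f.
\]
By Step 1, $f=W_kw_k$. Uniqueness in \eqref{volt} gives $p_k\ne0$. Since $w_k$ has parity $(-1)^k$ in $x$, its Taylor series has no terms of degree $k+1$. So $J_{k+1}w_k=J_kw_k=0$. Finally, \eqref{Wk} follows from \eqref{qk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
We say that a set is \emph{later} than another if the infimum of $t$ on the first exceeds the supremum of $t$ on the second. For $k\ge k_0$, with $k_0$ large, we construct $f_k,V_k\in C_0^\infty(\{t<0\})$ and a ball $O_k\Subset Q_1(0)\cap\{t<0\}$, later than the supports of $f_k$ and $V_k$, such that $u_k=E*f_k$ satisfies
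\[
f_k=V_ku_k\ \text{ for }t>-1,\qquad J_ku_k=0,\qquad u_k\ne0\ \text{ on }\overline{O_k}.
\]
To start, take $V_{k_0}=0$ and use Lemma \ref{L:jet} to find $f_{k_0}\in C_0^\infty(\{t<-1\})$ with $J_{k_0+1}u_{k_0}=x^{k_0+1}$.

Suppose that step $k$ is complete. Since $p_k\ne0$ and $w_k-p_k\to0$ as $|x|\to\infty$, the function $w_k$ does not vanish identically in any time slab. So there are balls $O',O''\Subset\{t<0\}$, on whose closures $w_k\ne0$, such that $O'$ is later than the support of $W_k$ and $O''$ is later than $O'$.

Let $\la>0$ be small. By Lemma \ref{L:jet} there is $e\in C_0^\infty(O_k)$ with
\[
J_k(E*e)=\la^{k+1/2}p_k\circ\delta_{1/\la},\qquad e=O(\la^{1/2})\ \text{ in }C^\infty.
\]
Put $u'=u_k+E*e$. By Taylor's formula, $\vf=\la^{-k-1/2}u'\circ\delta_\la$ tends to $p_k$ in $C^\infty$ on compact sets as $\la\to0$. Hence the solution of $w'=\vf+E*(W_kw')$ tends to $w_k$. By Lemma \ref{L:jet} again, there is $e'\in C_0^\infty(O')$, tending to $0$, such that $w''=w'+E*e'$ satisfies $J_{k+1}w''=0$. Define
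\begin{align*}
f_{k+1}&=f_k+e+\la^{k+1/2-2s}(W_kw'+e')\circ\delta_{1/\la},\\
V_{k+1}&=V_k+\frac e{u'}+\la^{-2s}\Big(W_k+\frac{e'}{w''}\Big)\circ\delta_{1/\la},\qquad O_{k+1}=\delta_\la O''.
\end{align*}
Then $u_{k+1}=\la^{k+1/2}w''\circ\delta_{1/\la}$. For small $\la$, each new source is later than the preceding ones and does not change the solution at earlier times. So the inductive hypotheses hold for $k+1$. We fix $\la$ so small that, in addition:
\begin{itemize}
\item the rescaled supports and $O_{k+1}$ lie in $Q_{1/k}(0)$;
\item $\|f_{k+1}-f_k\|_{C^j}\le2^{-k}$ for $j\le k/2-1$;
\item the terms of $V_{k+1}$ containing $e$ and $e'$ are bounded by $2^{-k}|t|^{-s}$.
\end{itemize}

Now $f_k\to f$ in $C_0^\infty$. The function $u=E*f$ is bounded with all its derivatives, and these all vanish at the origin. It solves \eqref{e0} for $t>-1$, with $V=\lim V_k$. At the earliest point of $\overline{O_k}$ we have $u=u_k\ne0$, so $u\not\equiv0$ in any $\Om$.

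It remains to estimate $V$. Its pieces occupy disjoint time intervals, and \eqref{Wk} is invariant under the rescaling. Thus $|V|\le C|t|^{-s}$, and $V=V_k+V'+V''$, where, as $k\to\infty$,
\[
|V''|\le o(1)|t|^{-s},\qquad|V'|\le C|t|^{-s},\qquad V'=\p_x\Theta,\quad|\Theta|\le o(1)|t|^{1/2-s}.
\]
Fix $t$ and rescale it to $-1$. Multiplication by $V'$ is then bounded on $L^2(\R)$, and it has norm $o(1)$ from $W^{1,2}(\R)$ to its dual. By interpolation it has norm $o(1)$ from $W^{s,2}(\R)$ to its dual. We undo the scaling, integrate in $t$, and use Hardy's inequality $\||t|^{-s/2}\vf\|_{L^2}\le C\||D_t|^{s/2}\vf\|_{L^2}$, which is valid for $s<1$. This gives
\[
|\langle V,\vf\psi\rangle|\le o(1)\|H^{s/2}\vf\|_{L^2}\|H^{s/2}\psi\|_{L^2}+\|V_k\|_{L^\infty}\|\vf\|_{L^2}\|\psi\|_{L^2}.
\]
By Poincar\'e's inequality, $\omega_V(r)\le o(1)+Cr^{2s}\|V_k\|_{L^\infty}$. Letting first $r\to0$ and then $k\to\infty$ completes the proof.
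\end{proof}

\section{Appendix}\label{S:app}

\begin{proof}[Proof of Lemma \ref{L:loc}]
All constants below are independent of $\beta$. Let first $\gamma=2k$, with $k$ a nonnegative integer. The operators $y_l$ and $\p_{y_l}$ are combinations of the creation and annihilation operators, which shift $|\alpha|$ by one and have size $(1+|\alpha|)^{1/2}$. From this, and by expanding $(\beta+\mathcal N)^k$ for the reverse inequality, we get
\[
\|w\|_{X^{2k}_\beta}\approx\sum_{|\nu|+2j\le2k}\|\mu^{2k-|\nu|-2j}\p_y^\nu\p_\sigma^jw\|_{L^2(dy\,d\sigma)}.
\]
Now $\p_y=T^{1/2}\p_x$, $\p_\sigma=T\p_t-\frac12y\cdot\nabla_y$ and $|y|\le\mu$. We identify $L^2(dy\,d\sigma)$ with $L^2(dx\,dt)$ through the unitary map $w\mapsto T^{-(n+2)/4}w$. With this identification,
\begin{equation}\label{even}
\|w\|_{X^{2k}_\beta}\approx\sum_{|\nu|+2j\le2k}\|\mu^{2k}r_\beta^{|\nu|+2j}\p_x^\nu\p_t^jw\|_{L^2(dx\,dt)}.
\end{equation}

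Choose $\chi_i\in C_0^\infty(Q_i)$ with $\sum_i\chi_i^2=1$ on $\{t<0\}$ and with $(\chi_i)_{Q_i}$ bounded in $C^\infty$. Let $Y^\gamma$ be the space of sequences $(w_i)$ with squared norm $\sum_i\mu_i^{2\gamma}r_i^{n+2}\|(w_i)_{Q_i}\|_{\Hs^\gamma}^2$. By \eqref{even} and Leibniz' rule, the maps
\[
\mathcal Rw=(\chi_iw)_i,\qquad\mathcal R^*(w_i)=\sum_i\chi_iw_i
\]
are bounded from $X^\gamma_\beta$ to $Y^\gamma$ and from $Y^\gamma$ to $X^\gamma_\beta$ when $\gamma=2k$. By duality the same is true for $\gamma=-2k$, and by interpolation of Hilbert scales it is true for all real $\gamma$. Since $\mathcal R^*\mathcal R=I$, we obtain $\|w\|_{X^\gamma_\beta}\approx\|\mathcal Rw\|_{Y^\gamma}$.

Each $2Q_i$ meets a bounded number of the $Q_j$, and for these $r_j\approx r_i$ and $\mu_j\approx\mu_i$. Consequently
\[
\|w\|_{X^\gamma_\beta}^2\approx\sum_i\mu_i^{2\gamma}r_i^{n+2}\|w\|_{\gamma,Q_i}^2\approx\sum_i\mu_i^{2\gamma}r_i^{n+2}\|w\|_{\gamma,2Q_i}^2.
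\]

The function $e^{\beta\sigma}v$ corresponds to $w=\Psi u$, where $\Psi=T^{-\beta-(n+2)/4}e^{-|x|^2/8T}$. By the choice of $r_\beta$, the functions $r_\beta^{|\nu|+2j}\p_x^\nu\p_t^j\log\Psi$ are bounded whenever $|\nu|+j\ge1$. So multiplication by $\Psi/\Psi(z_i)$ changes the local norms on $Q_i$ and $2Q_i$ by bounded factors. Since $\Psi(z_i)\mu_i^\gamma r_i^{(n+2)/2}\approx b_i$, the first assertion follows. For the second we argue in the same way with $\gamma-2s$ and $T^s\Psi f$, and we use $T_i^s\mu_i^{-2s}\approx r_i^{2s}$.
\end{proof}

\end{document}
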